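\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\precdot}{\prec\mathrel{\mkern-5mu}\mathrel{\cdot}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathscr K}
\newcommand{\U}{\mathscr U}
\DeclareMathOperator{\diam}{diam}

\title{Single-Exponential Realizations of Poset Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We realize the poset associahedron of any connected $n$-element poset by integer inequalities of size at most $2n^2 13^n$, improving the bound $n^{2n}$, and we extend the construction to affine poset cyclohedra. We show that exponential size is necessary in a class of realizations that contains ours and the earlier ones. With arbitrary facet normals, truncations of the order polytope still need size $2^{\Omega(\sqrt n)}$.
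\end{abstract}

\maketitle

\section{Introduction}

Galashin~\cite{Galashin} obtained the poset associahedron $\mathscr A(P)$ of a connected $n$-element poset from the order polytope~\cite{Stanley} by a sequence of sufficiently shallow truncations. Sack~\cite{Sack} made the depths explicit. For a tube $\tau$, let $\alpha_\tau(p)$ be the sum of $p_j-p_i$ over the set $E(\tau)$ of covering relations $i\precdot j$ in $\tau$. He proved that the inequalities $\alpha_\tau\ge n^{2|\tau|}$, with equality for $\tau=P$, cut out $\mathscr A(P)$, and he proved an affine analogue. Mantovani, Padrol, and Pilaud~\cite{MPP} independently realized $\mathscr A(P)$ as a section of a graph associahedron, which leads to the same forms $\alpha_\tau$. Forcey, Glew, and Tapo~\cite{FGT} use such a section with right-hand sides $3^{|E(\tau)|-1}$, following Devadoss~\cite{Devadoss}. For dense Hasse diagrams, the smallest of these realizations has size $n^{\Theta(n)}$. By contrast, the right-hand sides $\binom{|\tau|}{2}$ suffice for chains, by Loday~\cite{Loday}, and for rooted trees, by Laplante-Anfossi~\cite{LA}.

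We ask how large the inequalities have to be. Our main result, Theorem~\ref{thm:main}, lowers $n^{2|\tau|}$ to $13^{|\tau|}$. Sack remarks that one may sum over a spanning tree of $\tau$ instead of over all of $E(\tau)$. We average over spanning trees, with weights that discourage large degrees and change in a controlled way when $\tau$ grows. Theorem~\ref{thm:cyclomatic} gives a second realization, which extends Loday's formula and has polynomial size when the Hasse diagram has $O(\log n)$ independent cycles.

One would like a realization of polynomial size for every poset. Theorem~\ref{thm:lower} shows that no truncation of the order polytope achieves this, whatever its facet normals. It also shows that $2^{\Theta(n)}$ is the true order of growth for \emph{balanced} truncations, which include all the explicit realizations above. For unbalanced truncations a gap remains between $2^{\Omega(\sqrt n)}$ and $2^{O(n)}$, and we prove nothing about realizations that are not truncations.

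\section{Background}

\subsection{Poset Associahedra}

Let $P$ be a finite connected poset with $n\ge2$ elements.

\begin{definition}
We use the following terms.
\begin{itemize}
\item A \emph{tube} is a convex subset with at least two elements that is connected in the Hasse diagram. It is \emph{proper} if it is not $P$.
\item Two tubes \emph{cross} if they are neither nested nor disjoint.
\item For disjoint tubes, $\tau\prec\tau'$ means that $i\prec j$ for some $i\in\tau$ and $j\in\tau'$.
\item A \emph{tubing} is a set of tubes with no crossing pair and no cycle $\tau_1\prec\dots\prec\tau_k\prec\tau_1$. It may contain $P$.
\item A \emph{filter} is an upward closed subset. A filter $B$ \emph{splits} $\tau$ if $\emptyset\ne B\cap\tau\ne\tau$.
\end{itemize}
\end{definition}

Galashin~\cite{Galashin} proved that the tubings consisting of proper tubes form the boundary complex of a simplicial $(n-2)$-polytope. Its polar is $\mathscr A(P)$. In particular, a maximal tubing has $n-1$ tubes, counting $P$. Each of these is therefore the disjoint union of two parts, each a singleton or a member of the tubing, and one of the parts is a filter of the tube.

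We consider maps $p\colon P\to\R$ modulo constants. For a cover $e=(i\precdot j)$, put $x_e(p)=p_j-p_i$. We write $\one_B$ for the indicator function of $B$.

\begin{definition}\label{def:system}
A \emph{system} assigns to each tube $\tau$, including $P$, a real number $b_\tau$ and a form
\[
\lambda_\tau=\sum_{e\in E(\tau)}f^\tau_e x_e,\qquad f_e^\tau\ge0,
\]
such that $\lambda_\tau(\one_B)>0$ whenever the filter $B$ splits $\tau$. A tube $\tau$ is \emph{tight} at $p$ if $\lambda_\tau(p)=b_\tau$. Let
\[
\U:=\{p\mid \lambda_\tau(p)\ge b_\tau\text{ for all tubes }\tau\},\qquad \K:=\{p\in\U\mid\lambda_P(p)=b_P\}.
\]
The system is a \emph{truncation} if a set of proper tubes is tight at a common point of $\K$ exactly when it is a tubing. In that case $\K$ realizes $\mathscr A(P)$. A system has \emph{size at most $N$} if all $b_\tau$, and the coefficients of the $p_i$ in all $\lambda_\tau$, are integers in $[-N,N]$.
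\end{definition}

The condition on $\lambda_\tau$ says that it supports the cone of order-preserving maps along the face where $p|_\tau$ is constant. Thus Definition~\ref{def:system} allows that face to be cut off in any direction.

We now define our forms. Let $\tau$ be a tube, and let $(w_i)_{i\in\tau}$ be independent random variables with density $2e^{-2t}$ on $[0,\infty)$. Give the cover $i\precdot j$ the weight $w_i+w_j$. Let $S_\tau$ be the spanning tree of maximum weight in the Hasse diagram of $\tau$, which is almost surely unique. Put
\[
V_\tau:=\sum_{i\in\tau}(\deg_{S_\tau}i-1)\,w_i,\qquad Z_\tau:=\E\,e^{-V_\tau},\qquad
\varphi^\tau_e:=\frac{\E\big[\one_{\{e\in S_\tau\}}\,e^{-V_\tau}\big]}{Z_\tau},
\]
and define
\[
\beta_\tau:=\sum_{e\in E(\tau)}\varphi^\tau_e x_e,\qquad
\hat\beta_\tau:=\sum_{e\in E(\tau)}\big\lceil 2|\tau|^2\varphi^\tau_e\big\rceil x_e,\qquad
d_\tau:=\frac{5^{|\tau|}}{Z_\tau},\qquad \hat d_\tau:=\big\lceil 2|\tau|^2d_\tau\big\rceil .
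\]

\begin{theorem}\label{thm:main}
For every finite connected poset $P$, the systems $(\beta_\tau,d_\tau)$ and $(\hat\beta_\tau,\hat d_\tau)$ are truncations, and so realize $\mathscr A(P)$. We have $d_\tau<13^{|\tau|}$, and the second system has size at most $2n^213^n$.
\end{theorem}

For sparse posets there is a smaller realization with the forms $\alpha_\tau$. Let $g(\tau):=|E(\tau)|-|\tau|+1$ be the number of independent cycles in the Hasse diagram of $\tau$.

\begin{theorem}\label{thm:cyclomatic}
For every finite connected poset, the system $\big(\alpha_\tau,\binom{|\tau|}{2}4^{g(\tau)}\big)$ is a truncation.
\end{theorem}

\subsection{Affine Poset Cyclohedra}

An \emph{affine poset} of order $n$ is a partial order $\tilde P=(\Z,\preceq)$, invariant under $i\mapsto i+n$, such that $i\prec i+n$ for all $i$, and for all $i,j$ we have $i\preceq j+kn$ for some $k$. Its \emph{proper tubes} are the convex connected sets with at least two elements and no two elements congruent modulo $n$. Its \emph{proper tubings} are the tubings of proper tubes that are invariant under $i\mapsto i+n$.

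Fix $c>0$, and consider sequences with $p_{i+n}=p_i+c$, modulo constants. We use two results of~\cite{Galashin}. The order-preserving sequences form an $(n-1)$-dimensional polytope, the \emph{affine order polytope}. The proper tubings, viewed as sets of translation classes of tubes, form the boundary complex of a simplicial $(n-1)$-polytope. Its polar is the \emph{affine poset cyclohedron} $\mathscr C(\tilde P)$.

A proper tube is a finite connected poset, so $\beta_\tau$ and $d_\tau$ are defined. Translates of a tube give the same inequality.

\begin{theorem}\label{thm:affine}
Let $c=(n+1)13^n$. The inequalities $\beta_\tau\ge d_\tau$, over all proper tubes $\tau$, realize $\mathscr C(\tilde P)$. So do the inequalities $\hat\beta_\tau\ge\hat d_\tau$.
\end{theorem}

The corresponding period in~\cite{Sack} is $c=n^{2(n+1)}$.

\subsection{Lower bounds}

\begin{definition}
Let $A\ge1$. A system is \emph{$A$-balanced} if each $\lambda_\tau$ is a positive multiple of a form $\sum f_ex_e$ that has $0\le f_e\le A$ and takes a value at least $1$ on $\one_B$ whenever $B$ splits $\tau$.
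\end{definition}

The forms $\alpha_\tau$, $\beta_\tau$ and $\hat\beta_\tau$ are $1$-balanced, as is every average of sums over spanning trees. Say that a truncation is \emph{$N$-bounded} if it has size at most $N$, or if every vertex of $\K$ has a representative with integer coordinates in $[-N,N]$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\varepsilon>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $A\ge1$ and all large $n$, there is a connected poset with at most $n$ elements for which every $A$-balanced $N$-bounded truncation has $N\ge2^{\varepsilon n/\log_2(2A)}$.
\item For all large $n$, there is a connected poset with at most $n$ elements for which every $N$-bounded truncation has $N\ge2^{\varepsilon\sqrt n}$.
\end{enumerate}
In both parts the poset has height one and $O(n)$ covers.
\end{theorem}

So for $1$-balanced truncations, the exponential dependence on $n$ in Theorem~\ref{thm:main} and on $g$ in Theorem~\ref{thm:cyclomatic} is optimal up to the base.

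\section{Filters and tight tubes}

An order-preserving map $p$ on a tube $\tau$ is a constant plus a nonnegative combination of indicators of its upper level sets. The coefficients sum to $\diam_\tau(p):=\max_{i,j\in\tau}(p_j-p_i)$. Hence an inequality between linear forms holds on all order-preserving maps once it holds on indicators of filters. In particular,
\begin{equation}\label{eq:diam}
\diam_\tau(p)\le\lambda_\tau(p)\quad\text{if $p$ is order-preserving and $\lambda_\tau(\one_B)\ge1$ for all $B$ splitting $\tau$.}
\end{equation}

As in~\cite{Sack}, we rule out incompatible tubes by passing to their convex hull. An \emph{obstruction} is either a crossing pair $\tau_1,\tau_2$, or a cycle $\tau_1\prec\dots\prec\tau_k\prec\tau_1$ of $k\ge2$ pairwise disjoint tubes. Its \emph{hull} is the set of elements lying weakly between two elements of $\bigcup\tau_i$.

\begin{lemma}\label{le:hull}
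Every set of tubes that is not a tubing contains an obstruction. The hull $\sigma$ of an obstruction is a tube, and every filter that splits $\sigma$ splits some $\tau_i$.
\end{lemma}

\begin{proof}
Suppose no two tubes cross, and take a shortest cycle. If $\tau_i\subsetneq\tau_j$, follow the cycle from $\tau_i$ to the first member $\tau_l$ not contained in $\tau_j$. It occurs no later than $\tau_{j-1}$. As it is disjoint from $\tau_{l-1}\subseteq\tau_j$, it is disjoint from $\tau_j$, and $\tau_j\prec\tau_l$. This shortens the cycle. So the members are pairwise disjoint.

The hull is convex. It is connected because it contains every saturated chain between two of its elements. Suppose a filter $B$ splits no $\tau_i$. If $\tau_i\subseteq B$, then $B$ meets the next tube of the obstruction and so contains it. Thus $B$ contains or avoids all of $\bigcup\tau_i$, and then it contains or avoids $\sigma$.
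\end{proof}

The next lemma makes it unnecessary to check the vertices one at a time.

\begin{lemma}\label{le:sphere}
If the tight tubes at every point of $\U$ form a tubing, then the system is a truncation.
\end{lemma}

\begin{proof}
The polyhedron $\U$ is nonempty, and its recession cone is the pointed cone of order-preserving maps. So $\U$ has a vertex and $\K$ is bounded. At least $n-1$ tubes are tight at each vertex of $\U$, so they form a maximal tubing, which contains $P$. Hence $\K$ is a simple $(n-2)$-polytope. The sets of proper tubes that are tight at a common point of $\K$ form the boundary complex of its polar. This is a subcomplex of the complex of tubings. Both are spheres of dimension $n-3$, so they are equal.
\end{proof}

\section{Realizing poset associahedra}

We deduce Theorem~\ref{thm:main} from the following three lemmas.

\begin{lemma}\label{le:criterion}
Consider a system with all $b_\tau>0$, and put $\gamma_\tau:=\lambda_\tau/b_\tau$. Suppose that there is $\theta<\frac12$ such that
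\[
\gamma_\sigma(\one_B)\le\theta\,\gamma_\tau(\one_B)
\]
whenever $\tau\subset\sigma$ are tubes with $|\sigma|=|\tau|+1$ and the filter $B$ splits $\tau$. Then the system is a truncation.
\end{lemma}

\begin{lemma}\label{le:step}
If $\tau\subset\sigma$ are tubes with $|\sigma|=|\tau|+1$ and the filter $B$ splits $\tau$, then $Z_\sigma\beta_\sigma(\one_B)\le2Z_\tau\beta_\tau(\one_B)$.
\end{lemma}

\begin{lemma}\label{le:Z}
For every tube $\tau$, we have $1\le 1/Z_\tau\le(3\sqrt3/2)^{|\tau|}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:criterion}]
First, a tube $\tau\subsetneq\sigma$ can be enlarged inside $\sigma$ by one element. Up to duality, some element of $\sigma\setminus\tau$ lies above an element of $\tau$. Let $u$ be a minimal such element. By minimality, $u$ covers an element of $\tau$, and every element strictly between $\tau$ and $u$ lies in $\tau$. By convexity of $\tau$, the element $u$ is below no element of $\tau$. So $\tau\cup\{u\}$ is a tube. Iterating the hypothesis gives $\gamma_\sigma(\one_B)\le\theta^{|\sigma|-|\tau|}\gamma_\tau(\one_B)$ whenever $\tau\subseteq\sigma$ and $B$ splits $\tau$.

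Suppose that an obstruction $\tau_1,\dots,\tau_k$ with hull $\sigma$ is tight at $p\in\U$. The two-element tubes force $p$ to be order-preserving. By Lemma~\ref{le:hull}, the inequality $\gamma_\sigma\le\sum_i\theta^{|\sigma|-|\tau_i|}\gamma_{\tau_i}$ holds on indicators of filters, and so it holds at $p$. Therefore
\[
1\le\gamma_\sigma(p)\le\sum_i\theta^{|\sigma|-|\tau_i|}.
\]
The last sum is at most $2\theta<1$ for a crossing pair, and at most $k\theta^{2(k-1)}<1$ for a cycle. This is a contradiction, so Lemma~\ref{le:sphere} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:step}]
Write $\sigma=\tau\cup\{u\}$. The new element may add many edges to the cut defined by $B$. However, its degree is also the derivative of $V_\sigma$ in $w_u$, up to a constant, so integrating over $w_u$ removes it.

Use the same weights on $\tau$ for both trees. Let $\kappa_\tau\ge1$ and $\kappa_\sigma$ be the numbers of edges of $S_\tau$ and $S_\sigma$ with exactly one end in $B$. Since $B$ is a filter, $Z_\tau\beta_\tau(\one_B)=\E[\kappa_\tau e^{-V_\tau}]$, and likewise for $\sigma$. An edge of $E(\tau)\setminus S_\tau$ is the lightest edge of a cycle in $\tau$, so it is not in $S_\sigma$. With $D:=\deg_{S_\sigma}u$, this gives
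\[
\kappa_\sigma\le\kappa_\tau+D\le\kappa_\tau(1+D).
\]

Fix the weights on $\tau$ and let $t=w_u$ vary. The function $V_\sigma(t)$ is the maximum of $\sum_i(\deg_Si-1)w_i$ over all spanning trees $S$ of $\sigma$. So it is continuous and piecewise linear, with slope $D-1\ge0$. Attaching $u$ to $S_\tau$ as a leaf shows that $V_\sigma(0)\ge V_\tau$. Hence
\[
\int_0^\infty(1+D)\,e^{-V_\sigma(t)}\,2e^{-2t}\,dt
=-2\int_0^\infty\frac{d}{dt}\,e^{-V_\sigma(t)-2t}\,dt
=2e^{-V_\sigma(0)}\le2e^{-V_\tau}.
\]
Multiply by $\kappa_\tau$ and average over the weights on $\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:Z}]
Let $k=|\tau|$. The numbers $\deg_{S_\tau}i-1$ are nonnegative and sum to $k-2$, so $0\le V_\tau\le(k-2)\max_iw_i$. The maximum of the $w_i$ is distributed as a sum of independent exponential variables with rates $2,4,\dots,2k$. Therefore
\[
1\le\frac1{Z_\tau}\le\prod_{j=1}^k\frac{2j+k-2}{2j}.
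\]
The product is the coefficient of $z^k$ in $(1-z)^{-k/2}$. All coefficients of this series are nonnegative, so evaluating at $z=2/3$ bounds the product by $(3/2)^k3^{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $B$ splits $\tau$, then $\beta_\tau(\one_B)\ge1$, because a spanning tree crosses every cut. By Lemma~\ref{le:step}, the forms $\gamma_\tau=\beta_\tau/d_\tau=5^{-|\tau|}Z_\tau\beta_\tau$ satisfy Lemma~\ref{le:criterion} with $\theta=2/5$. Since $15\sqrt3/2<13$, Lemma~\ref{le:Z} gives $d_\tau<13^{|\tau|}$.

Let $k=|\tau|$. A Hasse diagram has no triangles, so $|E(\tau)|\le k^2/4$ by Mantel's theorem. Thus rounding increases $2k^2\beta_\tau(\one_B)$ by a factor of at most $9/8$. It increases $2k^2d_\tau\ge200$ by a factor of at most $201/200$. So the rounded system satisfies Lemma~\ref{le:criterion} with $\theta=\frac25\cdot\frac98\cdot\frac{201}{200}<\frac12$. Its coefficients are at most $2k^3$ in absolute value, and $\hat d_\tau\le2k^213^k$.
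\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclomatic}]
Put $b_\tau=\binom{|\tau|}24^{g(\tau)}$. Suppose that an obstruction $\tau_1,\dots,\tau_k$ with hull $\sigma$ is tight at $p\in\U$. By Lemmas~\ref{le:hull} and~\ref{le:sphere}, it is enough to derive the contradiction $\alpha_\sigma(p)<b_\sigma$.

The cone of order-preserving maps on $\sigma$ is generated by the $\one_B$ for which $B$ and $\sigma\setminus B$ are nonempty and connected~\cite[Section~2.1]{Galashin}. Such a filter $B$ splits some $\tau_i$. Suppose that $a$ covers of $\sigma$ outside $E(\tau_i)$ cross the cut. Deleting them leaves a connected graph that contains the Hasse diagram of $\tau_i$, so $a\le g(\sigma)-g(\tau_i)$. Also $\alpha_\sigma(\one_B)=\alpha_{\tau_i}(\one_B)+a\le2^a\alpha_{\tau_i}(\one_B)$. It follows that
\[
\alpha_\sigma(p)\le\sum_i2^{g(\sigma)-g(\tau_i)}\alpha_{\tau_i}(p)=4^{g(\sigma)}\sum_i2^{g(\tau_i)-g(\sigma)}\binom{|\tau_i|}2 .
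\]
This is less than $b_\sigma$ if the $\tau_i$ are disjoint. It is also less than $b_\sigma$ for a crossing pair with $g(\tau_1),g(\tau_2)<g(\sigma)$.

In the remaining case, $\tau_1$ and $\tau_2$ cross and, say, $g(\tau_1)=g(\sigma)$. The Hasse diagram of $\sigma$ is then that of $\tau_1$ with trees attached, each by one edge. Consequently $\rho=\tau_1\cap\tau_2$ is connected and $g(\rho)=g(\tau_2)$. Moreover $\sigma=\tau_1\cup\tau_2$ and $E(\sigma)=E(\tau_1)\cup E(\tau_2)$. Set $\alpha_\rho=b_\rho=0$ if $\rho$ is a singleton. Then
\[
\alpha_\sigma(p)=b_{\tau_1}+b_{\tau_2}-\alpha_\rho(p)\le b_{\tau_1}+4^{g(\sigma)}\left[\binom{|\tau_2|}2-\binom{|\rho|}2\right]<b_\sigma,
\]
since $|\tau_2|-|\rho|=|\sigma|-|\tau_1|>0$ and $|\rho|<|\tau_1|$.
\end{proof}

\section{Realizing affine poset cyclohedra}

Let $Q$ be the polyhedron defined by either set of inequalities in Theorem~\ref{thm:affine}. Every cover of $\tilde P$ is a tube or has the form $i\precdot i+n$. So $Q$ lies in the affine order polytope and is bounded. The only new point is that the hull of tight tubes must be a proper tube.

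\begin{lemma}\label{le:affine}
Let $p\in Q$, and let $\sigma$ be the hull of a crossing pair or a cycle of tubes that are tight at $p$. Then no two elements of $\sigma$ are congruent modulo $n$.
\end{lemma}

\begin{proof}
Consider walks made of \emph{free} moves, from $i$ to any $j\succeq i$, and \emph{paid} moves, between two elements of a tight tube. A free move does not decrease $p$. By~\eqref{eq:diam}, a paid move decreases it by at most $13^n$.

Any element $i$ of $\sigma$ can be joined to any other element $j$ of $\sigma$ by a walk. Choose one with the fewest paid moves. If there are more than $n$, then two of the first $n+1$ start at congruent elements, first $z$ and later $z+an$. At most $n$ paid moves separate them, so $ac\ge-n13^n>-c$ and $a\ge0$. But then one free move can replace this part of the walk, contrary to minimality. Hence $p_j\ge p_i-n13^n$, and $\diam_\sigma(p)<c$.
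\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Rank the integers by a generic interior point of the affine order polytope. This gives an order-preserving bijection $\ell\colon\tilde P\to\Z$ with $\ell(i+n)=\ell(i)+n$. The point $c\ell/n$ has diameter greater than $13^n$ on every tube. By~\eqref{eq:diam}, it satisfies all the inequalities strictly, so $\dim Q=n-1$.

Suppose that the tight tubes at some $p\in Q$ include a crossing pair or a cycle. By Lemma~\ref{le:affine}, its hull $\sigma$ is a proper tube. Then $p|_\sigma$ lies in the polyhedron $\U$ of the finite poset $\sigma$, and the proof of Lemma~\ref{le:criterion} gives a contradiction. So the tight tubes always form a proper tubing. As in Lemma~\ref{le:sphere}, $Q$ is simple, and the boundary complex of its polar is a sphere inside the sphere of proper tubings, of the same dimension. The two are equal.
\end{proof}

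\section{Lower bounds for truncations}

We build a poset in stages, so that each stage doubles the amount by which some cover inequality can fail to be tight. Two mechanisms are used. Either many small pieces already have large slack, and their slacks add up along a path, or one piece has little slack and acts as a lever. The lever spreads the previous slack over many covers and then moves all of it onto four.

\subsection{Slack}

Fix a truncation. Rescale it so that $\lambda_e=x_e$ for each two-element tube $e$, and define the \emph{slack} $\delta_e:=x_e-b_e$.

Let $S$ be a maximal tubing of a tube $\sigma$. By induction on its binary structure, there is a unique map $v^S$ on $\sigma$, modulo constants, at which all members of $S$ are tight. Let $\K_\sigma$ be the convex hull of the $v^S$. Each $S$ extends to a maximal tubing of $P$, so $v^S$ is the restriction of a vertex of $\K$. Thus $v^S$ satisfies the inequalities of all tubes in $\sigma$, with equality exactly on $S$.

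\begin{lemma}\label{le:faces}
Let $\sigma$ be a tube.
\begin{enumerate}[label=(\alph*)]
\item Let $\tau_1,\dots,\tau_k\subseteq\sigma$ be disjoint tubes with no cycle under $\prec$, and let $p_i\in\K_{\tau_i}$. Then some point of $\K_\sigma$ restricts to $p_i$ on each $\tau_i$, modulo constants.
\item If $q\in\K_\sigma$ and $\tau\subseteq\sigma$ is a tube, then some $q'\in\K_\tau$ has $0\le\delta_e(q')\le\delta_e(q)$ for all $e\in E(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A union of maximal tubings of the $\tau_i$ is a tubing of $\sigma$. Extending it to a maximal one proves (a) when the $p_i$ are vertices, and convex combinations give the general case.

For (b), let $\U_\tau$ be the polyhedron defined by the tubes contained in $\tau$. Each $v^S$ is a simple vertex of it. The edge at $v^S$ that relaxes a tube $\rho\ne\tau$ ends at $v^{S'}$, where $S'$ is the other maximal tubing containing $S\setminus\{\rho\}$. The edge that relaxes $\tau$ is a ray, whose direction is the indicator of the upper part of $\tau$. The graph of $\U_\tau$ is connected, so there are no other vertices. Hence $\U_\tau$ is the sum of $\K_\tau$ and the cone of order-preserving maps. Apply this to $q|_\tau\in\U_\tau$.
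\end{proof}

Our argument needs only the following consequence of balance.

\begin{itemize}
\item[$(R_A)$] Suppose a tube $\sigma$ is partitioned into tubes $C_1,C_2,C_3$, where $C_3$ and $C_2\cup C_3$ are filters of $\sigma$, the sets $C_1\cup C_2$ and $C_2\cup C_3$ are connected, and exactly four covers of $\sigma$ leave $C_1$. Then $\lambda_\sigma(\one_{C_2\cup C_3})\le4A\,\lambda_\sigma(\one_{C_3})$.
\end{itemize}

\begin{lemma}\label{le:ratio}
An $A$-balanced truncation satisfies $(R_A)$. An $N$-bounded truncation satisfies $(R_A)$ for all $A\ge|P|N$.
\end{lemma}

\begin{proof}
The first claim is immediate. If the size is at most $N$, both values of $\lambda_\sigma$ are integers in $[1,|P|N]$ before rescaling.

Suppose instead that the vertices are integral and lie in $[-N,N]^P$. Fix maximal tubings of the $C_i$, add $\sigma$, and add either $C_1\cup C_2$ or $C_2\cup C_3$. The two resulting vertices of $\K_\sigma$ differ by a nonzero vector $a\one_{C_2\cup C_3}+a'\one_{C_3}$, where $a$ and $a'$ are integers in $[-4N,4N]$. The form $\lambda_\sigma$ vanishes on this vector. So $a\neq0$, and the ratio of the two values is $|a'/a|\le4N$.
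\end{proof}

\subsection{The poset}

We use the standard vertex splitting of a directed graph. Each node $v$ gives two elements with $\underline v\precdot\overline v$, and each arc $v\to w$ gives a cover $\underline v\precdot\overline w$. The resulting poset has height one, so all its subsets are convex.

We identify a connected set of nodes with the corresponding tube, and an arc with its cover. For disjoint connected sets of nodes, $X\prec Y$ means that some arc goes from $X$ to $Y$. The covers $\underline v\precdot\overline v$ are disjoint, so after translating $\K$ we may assume that they all have $b_e=0$. Translation changes neither the slacks nor $(R_A)$. A node $v$ is \emph{closed} at $p$ if $p(\underline v)=p(\overline v)$, and we then write $p(v)$ for the common value. A point is \emph{closed} if all its nodes are.

Fix $A\ge1$ and $k\ge1$, and let $m:=4+\lceil33\ln(132A)\rceil$.

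\begin{definition}
The directed graph of $P_{A,k}$ is built as follows.
\begin{itemize}
\item A \emph{ladder} has $m$ layers with two \emph{hubs} each. For each pair of hubs in consecutive layers it has one more node, a \emph{sink}, with an arc from both hubs. The hubs of the first layer are called $x$ and $y$.
\item A \emph{unit} consists of two ladders, with first layers $x,y$ and $x',y'$, two \emph{ports} $s,t$, and a \emph{source} $o$. We add the arcs $x\to s$, $t\to y$, $x'\to t$, $s\to y'$, and an arc from $o$ to every other node of the unit.
\item \emph{Stage $0$} is one arc, from its \emph{entrance} to its \emph{exit}.
\item \emph{Stage $i$}, for $1\le i\le k$, has units $U_1,\dots,U_{80}$ and nodes $J_0,\dots,J_{80}$. Its entrance is $J_0$ and its exit is $J_{80}$. For each node $v$ of $U_a$, it has two further nodes $v^-,v^+$ and arcs $J_{a-1}\to v^-\to v\to v^+\to J_a$.
\item For each unit of stage $i\ge1$, there is an arc from $s$ to the entrance of stage $i-1$, and an arc from the exit of stage $i-1$ to $t$.
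\end{itemize}
\end{definition}

The poset $P_{A,k}$ is connected and has $O(k\log 2A)$ elements and covers. Let $H_0$ be the slack of the arc of stage $0$ at the closed vertex of the polytope of that stage. This arc is not in the corresponding maximal tubing, so $H_0>0$.

A unit $U$ has no directed cycle, so $\K_U$ has closed points by Lemma~\ref{le:faces}(a). Let $\Lambda(U)$ be the largest slack of an arc of $U$ at a closed point of $\K_U$.

\subsection{Doubling the slack}

In the next two lemmas, we fix a truncation of $P_{A,k}$ that satisfies $(R_A)$.

\begin{lemma}\label{le:ladder}
Let $H>0$, let $U$ be a unit with $\Lambda(U)\le H/40$, and let $r\in\K_U$ be closed. Let $I$ be a connected set consisting of the ports of $U$ and of nodes from earlier stages. Suppose that, for some labelling $\{l,h\}=\{s,t\}$, a point $p\in\K_I$ satisfies
\[
p(\underline h)-p(\overline l)\ge r(h)-r(l)+H/2 .
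\]
Let $\Gamma$ be the ladder of $U$ whose first layer has arcs to $l$ and from $h$. Then at some point of $\K_{I\cup\Gamma}$, some arc of $\Gamma$ has both ends closed and slack at least $2H$.
\end{lemma}

\begin{lemma}\label{le:double}
For $0\le i\le k$, there are a connected set $X$ of nodes in stages $0,\dots,i$, a point $p\in\K_X$, and an induced directed path $\pi\subseteq X$ from the entrance to the exit of stage $i$, with the following properties. The path has at most $400$ arcs, its nodes are closed at $p$, and its arcs have total slack at least $2^iH_0$ at $p$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:ladder}]
Put $\sigma=I\cup\Gamma$ and $\Lambda=\Lambda(U)$, and write $\lambda_\sigma=\sum f_ex_e$ with $f_e\ge0$. Name the first layer of $\Gamma$ so that $x\to l$ and $h\to y$. These are the only arcs between $\Gamma$ and $I$.

\emph{Step 1: a heavy part with a light boundary.} For $3\le j\le m-1$, let $B_j$ consist of the hubs in layers $j,\dots,m$ and all sinks adjacent to them. Both $B_j$ and $\sigma\setminus B_j$ are connected. Four arcs of $\sigma$ enter $B_j$ and none leaves it. Let $c_j=\lambda_\sigma(\one_{B_j})>0$ be the sum of $f_e$ over these four arcs, and let $F_j$ be the sum of $f_e$ over the arcs inside $B_j$.

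We claim that $F_j\ge32c_j$ for some $j$. Otherwise, $G_j:=F_j+c_j$ satisfies $G_j<33c_j$ and $G_{j+1}\le F_j<\frac{32}{33}G_j$. Hence
\[
c_{m-1}\le G_{m-1}<33\left(\tfrac{32}{33}\right)^{m-4}c_3\le\frac{c_3}{4A}.
\]
This contradicts $(R_A)$ for the partition of $\sigma$ into $\sigma\setminus B_3$, $B_3\setminus B_{m-1}$ and $B_{m-1}$. Fix such a $j$.

\emph{Step 2: a heavy cut.} In each layer, call one hub \emph{low}, with $x$ low in the first layer. Let $T_-$ consist of the low hubs and the sinks between two low hubs, and let $T_+=\Gamma\setminus T_-$. Both sets are connected, and all arcs between them go from $T_-$ to $T_+$. If the low hubs in layers $2,\dots,m$ are chosen independently and uniformly, each arc inside $B_j$ goes from $T_-$ to $T_+$ with probability $1/4$. So we can choose them so that the arcs from $T_-$ to $T_+$ inside $B_j$ have total weight at least $F_j/4$.

\emph{Step 3: opening the cut.} Contracting any one of $T_-$, $T_+$ and $B_j$ creates no directed cycle in $U$. Indeed, no arc of $U$ leaves $T_+$ or $B_j$, and a path that leaves $T_-$ ends in a sink or passes through $l$ into the other ladder. By Lemma~\ref{le:faces}(a), every closed point of $\K_{T_-}$, $\K_{T_+}$ or $\K_{B_j}$ therefore extends to a closed point of $\K_U$. Because of the arcs from $o$, the difference of two closed points of $\K_U$ varies by at most $2\Lambda$ over $U$.

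The arcs between $T_-$, $I$ and $T_+$ respect this order. So there is a point $q\in\K_\sigma$ that restricts to $p$ on $I$ and to closed points of $\K_{T_-}$ and $\K_{T_+}$. The function $\Delta:=q-r$ on $\Gamma$ varies by at most $2\Lambda$ on each of $T_-$ and $T_+$. The arcs $x\to l$ and $h\to y$ have slack at least $0$ at $q$ and at most $\Lambda$ at $r$. Hence
\[
\Delta(x)\le q(\overline l)-r(l)+\Lambda,\qquad \Delta(y)\ge q(\underline h)-r(h)-\Lambda,
\]
and so $\Delta(y)-\Delta(x)\ge H/2-2\Lambda$. Every arc $e=(v\to z)$ from $T_-$ to $T_+$ thus has
\[
\delta_e(q)=\delta_e(r)+\Delta(z)-\Delta(v)\ge H/2-6\Lambda\ge\tfrac7{20}H .
\]

\emph{Step 4: moving the slack to the boundary.} By Lemma~\ref{le:faces}(b), choose $q'\in\K_{\sigma\setminus B_j}$ whose slacks are at most those of $q$. The nodes of $\Gamma\setminus B_j$ are still closed at $q'$. By Lemma~\ref{le:faces}(a), choose $q''\in\K_\sigma$ that restricts to $q'$ and to a closed point of $\K_{B_j}$. The arcs inside $B_j$ have slack at most $\Lambda$ at $q''$. The sum $\sum f_e\delta_e$ is constant on $\K_\sigma$, so comparing $q''$ with $q$ gives
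\[
\sum_{e\text{ enters }B_j}f_e\,\delta_e(q'')\ge\frac{7H}{20}\cdot\frac{F_j}4-\frac H{40}F_j=\frac{HF_j}{16}\ge2Hc_j .
\]
Hence one of the four arcs has slack at least $2H$ at $q''$. Both its ends are closed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:double}]
The case $i=0$ is the definition of $H_0$. Let $X,p,\pi$ be given for stage $i-1$, and put $H=2^{i-1}H_0$. There are two cases.

\emph{Case 1: every unit $U_a$ of stage $i$ has $\Lambda(U_a)>H/40$.} In each unit, choose a closed point and an arc $v_a\to w_a$ whose slack there exceeds $H/40$. Concatenate the paths
\[
J_{a-1}\to v_a^-\to v_a\to w_a\to w_a^+\to J_a
\]
to obtain an induced path $\pi'$. Let $X'$ be the union of $\pi'$ and the $80$ units. Contracting the units turns $X'$ into a directed path. By Lemma~\ref{le:faces}(a), some closed point of $\K_{X'}$ extends all the chosen points. The total slack along $\pi'$ is then at least $2H$.

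\emph{Case 2: some unit $U$ of stage $i$ has $\Lambda(U)\le H/40$.} Let $s,t$ be its ports, and let $I=X\cup\{s,t\}$. The path $s\to\pi\to t$ is induced. Let $\kappa$ be the sum of $b_e$ over its arcs.

By Lemma~\ref{le:faces}(a), $p$ extends to a point $p^+\in\K_I$ at which $s$ and $t$ are closed. Summing along the path gives
\[
p^+(\underline t)-p^+(\overline s)\ge\kappa+H .
\]
The arcs of the path are pairwise disjoint two-element tubes. They have no cycle under $\prec$, because the path is induced. So they are all tight at some $p^-\in\K_I$. Since $p^-(\underline v)\le p^-(\overline v)$ at every node, summing along the path gives
\[
p^-(\overline t)-p^-(\underline s)\le\kappa .
\]

Take a closed point $r\in\K_U$. If $r(t)-r(s)\le\kappa+H/2$, then Lemma~\ref{le:ladder} applies to $p^+$ with $(l,h)=(s,t)$. Otherwise it applies to $p^-$ with $(l,h)=(t,s)$. Either way, we obtain a point of $\K_{I\cup\Gamma}$ at which an arc $v\to w$ of $\Gamma$ has closed ends and slack at least $2H$.

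Let $\pi'$ pass through $U$ along $v^-\to v\to w\to w^+$, and through every other unit of stage $i$ along $o^-\to o\to o^+$. This path is induced. Contracting $I\cup\Gamma$ turns $X'=I\cup\Gamma\cup\pi'$ into a directed path. By Lemma~\ref{le:faces}(a), our point extends to a point of $\K_{X'}$ at which all nodes of $\pi'$ are closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider an $N$-bounded truncation of $P=P_{A,k}$ that satisfies $(R_A)$, and let $\nu=|P|$. By Lemma~\ref{le:double}, some cover has slack at least $2^kH_0/400$ at some vertex of $\K$. We claim that
\begin{equation}\label{eq:final}
2^k\le1600\,\nu^2N^6 .
\end{equation}
Slacks are invariant under translation, so we estimate them in the original coordinates.

Suppose that the vertices are integral and lie in $[-N,N]^P$. Every cover is tight at some vertex, so all slacks at vertices are integers in $[0,4N]$. In particular $H_0\ge1$, and~\eqref{eq:final} follows.

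Suppose instead that the size is at most $N$. Each rescaled $b_e$ is a fraction whose numerator and denominator are at most $N$ in absolute value. Let $\ell\colon P\to\{1,\dots,\nu\}$ be a linear extension and let $v\in\K$. Then $v+N\ell$ is order-preserving, and~\eqref{eq:diam} gives
\[
\delta_e(v)\le x_e(v+N\ell)\le\lambda_P(v+N\ell)\le2\nu^2N^2 .
\]
Stage $0$ is a tube $\tau_0$ whose Hasse diagram is a path with three covers, so its $f_e$ are integers in $[1,2N]$. If $e_0$ is its arc, then $f_{e_0}H_0=b_{\tau_0}-\sum f_eb_e$. This is a positive fraction with denominator at most $N^3$. So $H_0\ge1/(2N^4)$, and~\eqref{eq:final} follows again.

For (a), take the largest $k$ with $|P_{A,k}|\le n$. Then $k=\Omega(n/\log2A)$, and Lemma~\ref{le:ratio} gives~\eqref{eq:final}.

For (b), take $A=2^k$, with $k$ as large as possible subject to $|P_{A,k}|\le n$. Then $k=\Omega(\sqrt n)$. Either $nN>2^k$, or Lemma~\ref{le:ratio} gives $(R_A)$ and hence~\eqref{eq:final}. In both cases $N\ge2^{\Omega(\sqrt n)}$.
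\end{proof}

\section{Remarks and Questions}

\begin{remark}
Lemma~\ref{le:criterion} also improves the bound of~\cite{Sack} without changing the forms. Let $\sigma=\tau\cup\{u\}$ have $k$ elements. The Hasse diagram has no triangle, so $u$ has at most $k-2$ neighbours in $\tau$. Hence $\alpha_\sigma(\one_B)\le(k-1)\alpha_\tau(\one_B)$ whenever $B$ splits $\tau$. It follows that $(\alpha_\tau,2^{|\tau|}|\tau|!)$ is a truncation.

No single-exponential function of $|\tau|$ works for these forms. Suppose that positive numbers $b_{|\tau|}$ work for all posets. Chains show that $b_k$ is increasing and that $b_{2a+1}\ge2b_{a+1}$. Now take $a+1$ chains that share only their bottom and top elements, one with $a$ interior elements and the others with one each. Consider a vertex at which two tubes are tight: the complement of the top, and the bottom together with the $a$ single elements. The top must lie above the long chain, which gives
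\[
b_{2a+2}\ge(a+1)(b_{2a+1}-b_{a+1})\ge\tfrac{a+1}2\,b_{2a+1}.
\]
So $b_k/b_2\ge k^{\Omega(k)}$.
\end{remark}

\begin{question}
Can unbalanced truncations have size $2^{o(n)}$? The loss in Theorem~\ref{thm:lower}(b) comes from Step 1 of Lemma~\ref{le:ladder}, where the coefficients may decay geometrically through about $\log N$ layers. We do not know whether such decay can be arranged for all tubes at once.
\end{question}

\begin{question}
Theorem~\ref{thm:main} bounds the inequalities. The vertices of the rounded realization are rational, but we do not bound their denominators. Does every $\mathscr A(P)$ have a realization with integer vertices of size $2^{O(n)}$? Does it have a realization of polynomial size that is not a truncation?
\end{question}

\end{document}
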